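\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{itheo}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}

\newcommand{\free}[1]{\mathbf F_{#1}}
\newcommand{\burn}[2]{\mathbf B_{#1}(#2)}
\newcommand{\stab}[1]{[#1]^{\infty}}
\newcommand{\ev}[1]{\overline{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the growth estimate for periodic quotients
of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~Coulon proved that, for a non-elementary torsion-free hyperbolic group
$G$ and a large odd exponent $n$, the exponential growth rates of $G$ and
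$G/G^n$ differ by $O(1/n)$. We give a short proof of this theorem. It also
shows that the difference is exponentially small in $n$.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{}
For a group $G$ and an integer $n$, write $G^n$ for the subgroup generated
by all $n$-th powers. When $G$ is the free group $\free k$, the quotient
$G/G^n$ is the free Burnside group $\burn kn$. W.~Burnside asked in 1902
whether these groups are finite \cite{Bur02}. P.S.~Novikov and S.I.~Adian
showed that they are not, once $k\geq 2$ and $n$ is odd and large
\cite{NovAdi68}. A.Y.~Ol'shanski\u\i\ then obtained the same conclusion for
$G/G^n$, where $G$ is any non-elementary torsion-free hyperbolic group
\cite{Ols91}.

\paragraph{}
Growth gives a finer way to compare $G$ with its periodic quotients. Let
$B(r)$ be the ball of radius $r$ in $G$ for the word metric of a finite
generating set $A$. The \emph{exponential growth rate} of $G$ with respect
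to $A$ is
\[
  \lambda=\lim_{r\to\infty}|B(r)|^{1/r}.
\]
For a non-elementary hyperbolic group, this rate drops in every quotient
by an infinite normal subgroup \cite{ArzLys02}. The main theorem of
R.~Coulon's article \cite{Cou13} says that for $G/G^n$ the drop is at most
a constant times $1/n$. We prove it in the following stronger form.

\begin{itheo}\label{res: main}
Let $G$ be a non-elementary torsion-free hyperbolic group, $A$ a finite
generating set, and $\lambda$ the corresponding growth rate. There are
$\kappa,\theta>0$ such that, for every large enough odd integer $n$, the
growth rate $\lambda_n$ of $G/G^n$ with respect to the image of $A$
satisfies
\[
  \lambda_n>\lambda\left(1-\frac{\kappa}{\lambda^{\theta n}}\right)
  \geq\lambda\left(1-\frac{\kappa}{n}\right).
\]
\end{itheo}

An exponentially small error is obtained in \cite{Cou13} for free groups
with a free basis, by a separate computation. Here that estimate comes
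from the same count as the general one.

\begin{itheo}\label{res: main - free}
For every $k\geq 2$ there is $\kappa>0$ such that, for every large enough
odd integer $n$, the growth rate of $\burn kn$ with respect to the image of
a basis of $\free k$ exceeds
\[
  (2k-1)\left(1-\frac{\kappa}{(2k-1)^{n/2}}\right).
\]
\end{itheo}

\paragraph{}
Our starting point for Theorem~\ref{res: main} is the same as Coulon's.
By Ol'shanski\u\i's work, the elements of $G$ that contain no large power
embed in $G/G^n$ (Theorem~\ref{res: embedding}). The problem is to count
them. In a free group this was done by Adian \cite{Adi79}: extend the
power-free words by one letter, and discard those that now end with a
power. In a hyperbolic group one can represent each element by its
lexicographically first geodesic word, but some of these words have few
extensions, or none.

\paragraph{}
Coulon meets this difficulty by singling out the cone types of maximal
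growth and then pruning $G$ infinitely many times. He obtains a subset in
which each element has at least $\nu\lambda^r$ extensions of length about
$r$, for some constant $\nu>0$. Adian's induction is then run with steps
of length $r$ proportional to $n$. A constant factor is lost at each step,
which accounts for the error $1/n$. The later count of power-free elements
in \cite{CouSte22} follows the inductive strategy of that article.

\paragraph{}
We keep all the words and give them weights instead. The weight of a word
measures how many continuations it has. The one-letter extensions of a
word then weigh, together, at least $\lambda$ times as much as the word
itself, with no loss. Moreover the weight takes only finitely many values
(Section~\ref{sec: types}). This allows us to proceed one letter at a time,
as in a free group, and the induction reduces to a single inequality
between series (Section~\ref{sec: powers}). The count is proved in full
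from the three standard facts listed in Section~\ref{sec: hyperbolic}.
Essential cone types, separated subsets and the pruning all disappear, as
does Coornaert's estimate on the size of balls \cite{Coo93}. The two
theorems are deduced in Section~\ref{sec: quotients}.

\paragraph{}
The tools we combine are classical. Lemma~\ref{res: finite types}, whose
validity is left undecided in \cite[Remark after Definition~2.6]{Cou13},
is equivalent to J.W.~Cannon's theorem that lexicographically first
geodesics form a regular language; see \cite{Can84} and
\cite[Theorem~3.2.2]{Cal11}. We prove it directly, by adapting his argument
for cone types as presented in \cite[Chapter~III.$\Gamma$]{BriHae99}. Our
weight imitates S.J.~Patterson's construction \cite{Pat76}, and plays the
role of the Perron--Frobenius eigenvector in \cite{CalFuj10}.
Lemma~\ref{res: avoidance} is a weighted form of the Golod--Shafarevich
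inequality \cite{GolSha64}. Unweighted versions for words appear in
\cite{BelGoh07,Mil12,Ros22}; see \cite{BuiRos24} for their history. Two
other works are close to ours. A.~Erschler forbids finitely many long words
in a Markov grammar to estimate the growth of small cancellation groups
\cite{Ers01}. N.~Ramsey uses the Parry measure to bound the entropy lost by
forbidding finitely many words in an irreducible subshift of finite type
\cite{Ram22}.

\section{Hyperbolic geometry}\label{sec: hyperbolic}

\paragraph{}
From now on $G$ is a non-elementary torsion-free hyperbolic group, $A$ is a
finite generating set, and $X$ is the associated Cayley graph. We write
$|g|$ for the word length of $g\in G$. Its \emph{stable length} is
\[
  \stab g=\lim_{m\to\infty}\frac{|g^m|}{m}=\inf_{m\geq 1}\frac{|g^m|}{m}.
\]
An element $w$ is \emph{cyclically reduced} if it moves no point of $X$ by
less than $|w|$. Let $C$ be the set of cyclically reduced elements other
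than $1$. It is closed under inversion.

\paragraph{}
There are constants $\delta,\tau>0$ with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H: thin}
Suppose that two geodesics of $X$ start at $1$ and end at distance at most
$1$ from each other. Then two points, one on each geodesic, that are
equidistant from $1$ are at distance at most $\delta$.
\item\label{H: reduced}
For every $w\in C$ we have $\stab w\geq |w|-\delta$.
\item\label{H: tau}
For every $w\in C$ we have $\stab w\geq\tau$.
\end{enumerate}
The first is the thinness of geodesic triangles
\cite[Chap.~1, Prop.~3.1]{CooDelPap90}, applied to a triangle with a side of
length at most $1$. The second is \cite[Chap.~10, Prop.~6.4]{CooDelPap90}.
The third holds because the stable lengths of elements of infinite order
are bounded away from zero \cite{Del96}.

\paragraph{}
The \emph{growth rate} of a subset $P$ of $G$ is
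$\limsup_{r\to\infty}|P\cap B(r)|^{1/r}$. That of $G$ is denoted by
$\lambda$. Since $G$ contains a free group of rank two, $\lambda>1$. Since
$r\mapsto|B(r)|$ is submultiplicative, $|B(r)|\geq\lambda^r$ for every
integer $r\geq 0$.

\section{Growth of lexicographic types}\label{sec: types}

\subsection{Lexicographic types}

\paragraph{}
All words are over the alphabet $S=A\cup A^{-1}$, on which we fix an order.
A word $u$ has length $|u|$ and represents an element $\ev u$ of $G$. The
empty word is written $e$. We put $u\prec u'$ if $u$ is shorter than $u'$,
or has the same length and comes first lexicographically. This order is
preserved by concatenation on either side. Moreover
\begin{equation}\label{eqn: order}
  u\prec u'\ \text{ and }\ |v|=|v'|
  \quad\Longrightarrow\quad uv\prec u'v'.
\end{equation}
The \emph{normal form} of $g\in G$ is the least word representing $g$. It
labels a geodesic from $1$ to $g$. Let $W$ be the set of normal forms. The
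map $u\mapsto\ev u$ is a length-preserving bijection from $W$ onto $G$,
and every subword of a word of $W$ belongs to $W$.

\begin{defi}
The \emph{lexicographic type} of a word $u$ is the set
$T_u=\{v \mid uv\in W\}$.
\end{defi}

Thus $T_u\subset W$, with equality if $u=e$, and $T_u$ is empty if
$u\notin W$.

\begin{lemm}[Cannon]\label{res: finite types}
There are only finitely many lexicographic types.
\end{lemm}

\begin{proof}
For $u\in W$ put
\[
  D_u=\left\{b\in B(\delta+2)\ \middle|\
  \ev u\,b\text{ is represented by some word }y\prec u\right\}.
\]
There are finitely many such sets, and finitely many words of length less
than $2$. By symmetry, it is therefore enough to show that
$T_u\subset T_{u'}$ whenever $u,u'\in W$ have length at least $2$ and
$D_u=D_{u'}$.

Suppose not, and let $v$ be a shortest word in $T_u\setminus T_{u'}$. It is
not empty, so $v=v_0s$ with $s\in S$. By minimality $u'v_0\in W$. Let
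$z\prec u'v$ be the normal form of $\ev{u'v}$. The words $z$ and $u'v_0$
label geodesics from $1$ whose endpoints are at distance at most $1$. In
particular $|z|\geq|u'|+|v|-2$, so we can write
\[
  z=z_1z_2\quad\text{with}\quad |z_2|=|v|
  \quad\text{and}\quad |u'|-2\leq|z_1|\leq|u'|.
\]
By \ref{H: thin}, the element $b=\ev{u'}^{\,-1}\ev{z_1}$ belongs to
$B(\delta+2)$.

If $z_1=u'$, then the normal forms $z_2$ and $v$ represent the same
element, so $z=u'v$. If $u'\prec z_1$, then $u'v\prec z$ by
\eqref{eqn: order}. Both are impossible. Hence $z_1\prec u'$, and
$b\in D_{u'}=D_u$. Choose a word $y\prec u$ representing $\ev u\,b$. Then
$yz_2\prec uv$ by \eqref{eqn: order}, while
\[
  \ev{yz_2}=\ev u\;\ev{u'}^{\,-1}\,\ev z=\ev{uv}.
\]
This contradicts $uv\in W$.
\end{proof}

\subsection{Weights}

\paragraph{}
For a set of words $P$ and a real number $t>0$, we write
\[
  P(t)=\sum_{u\in P}t^{|u|}\in[0,\infty].
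\]
If $t<1/\lambda$, then $W(t)$ is finite and
\[
  W(t)=(1-t)\sum_{r\geq 0}|B(r)|\,t^r\geq\frac{1-t}{1-\lambda t}.
\]
Hence $W(t)$ tends to infinity as $t$ increases to $1/\lambda$.

\begin{defi}
The \emph{weight} of a word $u$ is
\[
  \phi(u)=\limsup_{t\uparrow 1/\lambda}\frac{T_u(t)}{W(t)}.
\]
\end{defi}

Note that $0\leq\phi\leq 1$, that $\phi(e)=1$, and that $\phi$ vanishes
outside $W$.

\begin{prop}\label{res: weight}
There is $\beta\geq 1$ such that for all words $u$ and $v$,
\begin{enumerate}
\item\label{enu: expand} $\sum_{s\in S}\phi(us)\geq\lambda\,\phi(u)$,
\item\label{enu: bounded} $\phi(uv)\leq\beta\,\phi(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
Sorting the non-empty words of $T_u$ by their first letter gives
\[
  T_u(t)\leq 1+t\sum_{s\in S}T_{us}(t).
\]
Divide by $W(t)$ and let $t$ increase to $1/\lambda$. Since the upper limit
is subadditive, we obtain \ref{enu: expand}.

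By Lemma~\ref{res: finite types}, $\phi$ takes finitely many values. Let
$1/\beta$ be the least positive one. If $\phi(u)>0$, then
$\phi(uv)\leq 1\leq\beta\phi(u)$. Suppose that $\phi(u)=0$. The inclusion
$vT_{uv}\subset T_u$ gives $t^{|v|}T_{uv}(t)\leq T_u(t)$, so $\phi(uv)=0$
as well. This proves \ref{enu: bounded}.
\end{proof}

\section{Avoiding large powers}\label{sec: powers}

\subsection{Forbidden subwords}

We first forbid an arbitrary set of words, possibly infinite.

\begin{lemm}\label{res: avoidance}
Let $F$ be a set of non-empty words, and $V$ the set of words of $W$ with
no subword in $F$. If $t>0$ satisfies
\[
  1+\beta F(t)\leq\lambda t,
\]
then the image of $V$ in $G$ has growth rate at least $1/t$.
\end{lemm}

\begin{proof}
Otherwise $V(t)$ is finite, by the root test, and so is
\[
  \Sigma=\sum_{u\in V}\phi(u)\,t^{|u|}.
\]
The words $us$, with $u\in V$ and $s\in S$, are non-empty and pairwise
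distinct. Consider one that has positive weight, and hence lies in $W$. If
it is not in $V$, it has a subword $f\in F$. This subword must be a suffix,
because $u\in V$. Thus $us=pf$, where $p$ is a prefix of $u$ and therefore
belongs to $V$. As the empty word contributes $1$ to $\Sigma$,
Proposition~\ref{res: weight} yields
\begin{align*}
  \lambda t\,\Sigma
  &\leq\sum_{u\in V}\sum_{s\in S}\phi(us)\,t^{|us|}\\
  &\leq(\Sigma-1)+\sum_{p\in V}\sum_{f\in F}\phi(pf)\,t^{|p|+|f|}\\
  &\leq\bigl(1+\beta F(t)\bigr)\Sigma-1
  \ \leq\ \lambda t\,\Sigma-1,
\end{align*}
which is absurd.
\end{proof}

\subsection{Aperiodic elements}

\begin{defi}\label{def: aperiodic}
Let $L\geq 0$ and let $m$ be a positive integer. An element $g\in G$
\emph{contains an $(L,m)$-power} if, for some $p\in G$ and $w\in C$, some
geodesic from $1$ to $g$ passes within distance $L$ of both $p$ and $pw^m$.
Otherwise $g$ is \emph{$(L,m)$-aperiodic}.
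\end{defi}

\begin{prop}\label{res: growth aperiodic}
For every $L\geq 0$ there is $a>0$ such that, for every large enough
integer $m$, the growth rate of the set of $(L,m)$-aperiodic elements
exceeds $\lambda\left(1-a\lambda^{-\tau m}\right)$.
\end{prop}

\begin{proof}
Put $R=L+\delta$, and take $m\geq 3$ with $m\tau>2R$. Let $F$ be the set of
normal forms of the elements
\[
  bw^mb',\qquad w\in C,\quad b,b'\in B(R).
\]
Such an element has length at least $m\stab w-2R$, which is positive by
\ref{H: tau}. Hence the words of $F$ are non-empty.

\medskip\noindent\textbf{Claim 1.}
\emph{If $g$ contains an $(L,m)$-power, then its normal form has a subword
in $F$.}

Let $p$ and $w$ be as in Definition~\ref{def: aperiodic}. By
\ref{H: thin}, the geodesic from $1$ to $g$ labelled by the normal form has
vertices $x$ and $y$ within distance $R$ of $p$ and $pw^m$ respectively.
Replacing $(p,w)$ by $(pw^m,w^{-1})$ if needed, we may assume that $x$
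comes before $y$. The subword read from $x$ to $y$ lies in $W$ and
represents
\[
  x^{-1}y=\left(x^{-1}p\right)w^m\left((pw^m)^{-1}y\right).
\]
It therefore belongs to $F$.

\medskip\noindent\textbf{Claim 2.}
\emph{Put $t_m=\lambda^{-1+1/m}$. There is $c>0$, independent of $m$, such
that $F(t_m)\leq c\,\lambda^{-\tau m}$.}

Since $1/\lambda\leq t_m\leq 1$, the above bound on lengths gives
\[
  F(t_m)\leq|B(R)|^2\sum_{w\in C}t_m^{\,m\stab w-2R}
  \leq|B(R)|^2\lambda^{2R}\sum_{w\in C}\lambda^{-(m-1)\stab w}.
\]
By \ref{H: reduced} and \ref{H: tau}, we have
$(m-1)\stab w\geq(m-3)\tau+2(|w|-\delta)$. The last sum is thus at most
$\lambda^{3\tau+2\delta}\,W(\lambda^{-2})\,\lambda^{-\tau m}$. As
$\lambda^{-2}<1/\lambda$, the number $W(\lambda^{-2})$ is finite, and the
claim follows.

\medskip
Now put $a=\beta c$ and $t=\left(1+a\lambda^{-\tau m}\right)/\lambda$. For
large $m$ we have
\[
  1+a\lambda^{-\tau m}\leq 1+\frac{\ln\lambda}{m}\leq\lambda^{1/m},
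\]
that is, $t\leq t_m$. Claim~2 then gives
$1+\beta F(t)\leq 1+a\lambda^{-\tau m}=\lambda t$. By
Lemma~\ref{res: avoidance} and Claim~1, the set of $(L,m)$-aperiodic
elements has growth rate at least
\[
  \frac 1t=\frac{\lambda}{1+a\lambda^{-\tau m}}
  >\lambda\left(1-a\lambda^{-\tau m}\right).\qedhere
\]
\end{proof}

\section{Growth of periodic quotients}\label{sec: quotients}

\paragraph{}
The projection $G\to G/G^n$ does not increase word length. Consequently
the growth rate of $G/G^n$ is at least that of any subset of $G$ on which
the projection is injective. It remains to quote the results that provide
such subsets.

\paragraph{}
We begin with free groups. An \emph{$(n,\xi)$-elementary move} applies to a
reduced word $pu^jq$, where $u$ is non-empty and $j>n/2-\xi$ is an integer.
It replaces this word by the reduced form of $pu^{j-n}q$. The following
criterion is used only for Theorem~\ref{res: main - free}.

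\begin{theo}[{Coulon \cite{Cou18}; see also \cite[Theorem~1.5]{CouHil13}}]
\label{res: embedding - free}
Let $k\geq 2$. There is an integer $\xi$ such that the following holds for
every large enough odd $n$. If two reduced words of $\free k$ have the same
image in $\burn kn$, then they can be brought to a common word by two
finite sequences of $(n,\xi)$-elementary moves.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{res: main - free}]
Take $G=\free k$ with a basis $A$. Then $\lambda=2k-1$, and \ref{H: tau}
holds with $\tau=1$. Let $n$ be odd and large, and put
$m=(n-1)/2-\xi\geq 2$. A reduced word to which an elementary move applies
has a non-empty subword $u^m$, and $u$ is necessarily cyclically reduced.
So no move applies to the reduced word of a $(0,m)$-aperiodic element. By
Theorem~\ref{res: embedding - free}, these elements embed in $\burn kn$.
Proposition~\ref{res: growth aperiodic} with $L=0$ gives the result, with
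$\kappa=a\lambda^{\xi+1/2}$.
\end{proof}

\paragraph{}
For the general case we use the statement behind Ol'shanski\u\i's solution
of the Burnside problem for hyperbolic groups. We quote it as formulated in
\cite[Theorem~4.4 and the remarks following it]{Cou13}, where it is also
taken as an input.

\begin{theo}[{Ol'shanski\u\i\ \cite{Ols91}}]\label{res: embedding}
Let $G$ be a non-elementary torsion-free hyperbolic group with a finite
generating set. There are $L\geq 0$, $\epsilon>0$ and $n_0$ such that, for
every odd $n\geq n_0$ and every positive integer $m\leq\epsilon n$,
distinct $(L,m)$-aperiodic elements of $G$ have distinct images in $G/G^n$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{res: main}]
Take $L$ and $\epsilon$ from Theorem~\ref{res: embedding}, and then $a$
from Proposition~\ref{res: growth aperiodic}. Let $n$ be odd and large, and
put $m=\lfloor\epsilon n\rfloor$. The $(L,m)$-aperiodic elements embed in
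$G/G^n$, so
\[
  \lambda_n>\lambda\left(1-a\lambda^{-\tau m}\right)
  \geq\lambda\left(1-a\lambda^{\tau}\lambda^{-\tau\epsilon n}\right).
\]
This is the first inequality of the theorem, with $\kappa=a\lambda^\tau$
and $\theta=\tau\epsilon$. The second holds because
$\lambda^{\theta n}\geq n$ for large $n$.
\end{proof}

\end{document}
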